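# Ladder integrals for mixed QCD-QED corrections to charged-current Drell-Yan production of a massive charged lepton at all loop orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the planar box integrals that contribute to $q\bar q'\to\ell\nu$ at order $\alpha\alpha_s^L$, in which a ladder of $L$ gluons is closed by a $W$ boson, a photon and a massive lepton. No expansion in the lepton mass is made. We prove that, for every $L$ and to all orders in the dimensional regulator, these integrals are Goncharov polylogarithms whose weights come from one finite set, independent of $L$. We also prove that their singularities, on all sheets, lie on fifteen explicit hypersurfaces. These are the two-loop singularities and their images under $t\leftrightarrow u$. Both results follow from a recursion that adds one propagator at a time and tracks an Euler characteristic.

**Keywords:** Master Integrals, Polylogarithms, Landau singularities, Drell-Yan production

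## 1 Introduction

Charged-current Drell-Yan (DY) production underlies the measurement of the $W$-boson mass at hadron colliders. Its inclusive cross section is known to third order in QCD [1]. At this accuracy, corrections that mix strong and electroweak interactions also matter. Their hardest virtual ingredients are box integrals with massive propagators.

For massless leptons, the two-loop master integrals (MIs) with a single boson mass were computed in Refs. [2, 3]. A lepton mass regulates collinear photon emission but adds a scale. Hasan and Schubert treated it for the neutral current [4]. For the charged current, Long, Zhang, Ma, Jiang, Han, Li and Wang [5] found a canonical differential system for 46 MIs, with an alphabet containing one square root. They solved it in Goncharov polylogarithms (GPLs) through weight four, after expanding to first order in $m_\ell^2/m_W^2$. Armadillo et al. later evaluated the two-loop integrals with the exact lepton mass by series expansions [6].

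Less is known at higher orders. Three-loop form-factor integrals of order $\alpha\alpha_s^2$ were computed in Ref. [7]. The three-loop planar boxes for electron-muon scattering with one massive line were obtained in Ref. [8], where a letter absent at two loops appears in a non-ladder sector. At arbitrary loop order, the closest result is Panzer's theorem that ladder boxes with two adjacent light-like legs are polylogarithmic when all internal masses vanish [9]. A recursive method for finding Landau singularities was proposed in Ref. [10]. We know of no analytic result for the charged-current boxes with a massive lepton beyond two loops.

Here we treat the ladder boxes with both masses exact, at any number of loops and any order in $\epsilon$. We prove that they are GPLs and give a list of singularities that does not grow with the loop order. The parametric recursion and its quadric are those of Panzer's forest functions [9], and the integration method is Brown's [11]. Recursions for the classes of graph hypersurfaces and the use of Euler characteristics for Feynman integrals go back to Refs. [12, 13, 14]. We combine these ideas to find which intersections of the singular surfaces of the massless ladder can pinch. This information makes it possible to integrate the massive loop.

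Section 2 fixes the notation and states two lemmas. Section 3 contains the results and their proofs, and Section 4 is a summary. The appendices prove the lemmas and compute the Euler characteristics of the last loop.

## 2 Notation and conventions

We consider $q(p_1)+\bar q'(p_2)\to\ell(p_3)+\nu(p_4)$ with $p_1^2=p_2^2=p_4^2=0$ and $p_3^2=m_\ell^2$. We set $m_W=1$ and use the variables of Ref. [5],

$$x=-(p_1+p_2)^2,\qquad y=-(p_2-p_3)^2,\qquad z=m_\ell^2,$$

together with $\bar y=x+y+z$. The crossing $p_1\leftrightarrow p_2$ acts as $y\to-\bar y$. Integrals are defined for $x,y,z>0$, and elsewhere by analytic continuation.

For $L\ge1$, the ladder family has $L+1$ loops and the propagators

$$\begin{aligned}
&R_0=-l_1^2,\qquad R_j=-(l_j-l_{j+1})^2 &&(1\le j\le L),\\
&A_j=-(l_j+p_1)^2,\qquad B_j=-(l_j-p_2)^2 &&(1\le j\le L+1),\\
&D_W=1-(l_{L+1}+p_1)^2,\qquad D_\ell=z-(l_{L+1}-p_2+p_3)^2 .
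\end{aligned}\tag{2.1}$$

In the physical diagram, $R_0,\dots,R_{L-1}$ are gluons and $B_{L+1}$ is the photon. The line $A_{L+1}$ is auxiliary, and the other massless lines are quarks. The case $L=1$ contains the double box of Ref. [5].

With indices $n_i$ and $\omega=\sum_i n_i-(L+1)d/2$, the integral equals $\Gamma(\omega)/\prod_i\Gamma(n_i)$ times

$$I=\int_0^\infty\prod_i d\tau_i\,\tau_i^{n_i-1}\,\delta(1-\tau_{R_0})\;\mathcal U^{\omega-d/2}\mathcal F^{-\omega}.\tag{2.2}$$

Two standard reductions apply.

- Numerators can be traded for raised indices and even shifts of $d$ [15].
- The polynomials $\mathcal U$ and $\mathcal F$ have positive coefficients, as (3.3) and (3.4) show. The Newton polytope has full dimension because the graph is biconnected. Near any point with integer $n_i$ and even $d$, the meromorphic continuation of $I$ is therefore a finite sum of *convergent* integrals (2.2) with shifted indices and dimension [9, 16]. The prefactors are polynomial in $x,y,z$ and rational in $n_i,d$.

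By a **coefficient** we mean a Taylor coefficient in $(n_i,d)$ of a convergent integral (2.2), taken at integer $n_i$ and even $d$. Apart from $\Gamma$-functions, every term in the $\epsilon$-expansion of an integral of the family is a linear combination of coefficients, with prefactors polynomial in $x,y,z$. This includes subsectors, numerators and indices of the form integer plus a multiple of $\epsilon$. It therefore suffices to study coefficients.

GPLs are defined by $G(;\tau)=1$, $G(\vec 0_m;\tau)=\log^m\tau/m!$ and

$$G(w_1,\dots,w_m;\tau)=\int_0^\tau\frac{d\tau'}{\tau'-w_1}\,G(w_2,\dots,w_m;\tau'),$$

on any branch. Let $K$ be a field of algebraic functions. A function is *polylogarithmic over $K$* if it is a polynomial over $K$ in $2\pi i$ and in GPLs with weights and arguments in $K$.

**Lemma 1.** *Let $f$ be polylogarithmic over $K(\tau)$. Suppose that, for generic values of the other variables, $f$ continues analytically in $\tau$ along every path avoiding a finite set $\mathcal P\subset K$. Then:*

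*(a) $f$ is a sum of terms $c\,r(\tau)\,G(\vec w;\tau)$, where $c$ is polylogarithmic over $K$, and both the weights $w_i$ and the poles of $r\in K(\tau)$ lie in $\mathcal P$.*

*(b) Every convergent integral of $f$ between points of $K\cup\{\infty\}$ is polylogarithmic over $K$.*

*The weights and arguments that occur lie in a finite set. This set depends only on $\mathcal P$, the endpoints, and the weights and arguments in $f$.*

**Lemma 2.** *Consider an integral $\int_{\mathbb R_+^N}\prod_i\tau_i^{\mu_i}\prod_j f_j(\tau;b)^{\mu'_j}\,d\tau$ that converges at some value of the exponents. Let the coefficients of the polynomials $f_j$ be rational in the parameters $b$ and positive on a real open set. Suppose that, on a nonempty Zariski-open set $\Omega$, these coefficients are regular and the Euler characteristic*

$$\chi\Big\{\tau\in(\mathbb C^*)^N:\ \prod_jf_j(\tau;b)\neq0\Big\}$$

*is constant. Then every Taylor coefficient of the integral in the exponents continues analytically along every path in $\Omega$.*

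We write $1_\Sigma$ for the indicator function of a set $\Sigma$. We write $\int d\chi$ for integration with respect to the Euler characteristic, which is additive and obeys Fubini's theorem [17]. We also use an elementary fact about one-dimensional integrals. They can be singular only where singular points or endpoints collide or go to infinity, or where the integrand is singular along the whole fibre.

## 3 Non-factorizable ladder corrections to $q\bar q'\to\ell\nu$

**Theorem 1.** *There is a finite set $\mathcal W$ of algebraic functions of $x,y,z$, independent of $L$, such that every coefficient is a polynomial in GPLs with weights and arguments in $\mathcal W$. The prefactors are algebraic functions of $x,y,z$ times constants. The constants are polynomials in $2\pi i$ and in GPLs with rational weights and arguments.*

**Theorem 2.** *For every $L$, every coefficient continues analytically along every path that avoids the zeros of the fifteen polynomials*

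$$\begin{array}{lllll}
x, & z, & 1+x, & 1-z, & x+z,\\
y, & y+z, & 1-y-z, & y+z+xz, & \lambda,\\
x+y+z,\ & x+y,\ & 1+x+y,\ & x+y-xz,\ & \lambda^*,
\end{array}\tag{3.1}$$

*where*

$$\lambda=[x(y+z)+x+y]^2-4x^2z,\qquad \lambda^*=[x(x+y)+y+z]^2-4x^2z .$$

Up to signs, the third row of (3.1) is the crossing image of the second.

### 3.1 Parametric recursion

We integrate the loop momenta one at a time in the Schwinger representation. Write $\|r\|^2=-r^2$. The Gaussian integral of $\exp(-\sum_ig_i\|l-r_i\|^2)$ is

$$\Big(\sum_i g_i\Big)^{-d/2}\exp\Big(-\sum_{i<j}g_ig_j\|r_i-r_j\|^2\Big/\sum_i g_i\Big).$$

Among the points $0,\,-p_1,\,p_2,\,p_2-p_3$, the only nonzero distances are $\|p_1+p_2\|^2=x$, $\|p_2-p_3\|^2=y$ and $\|p_3\|^2=-z$. After $l_1,\dots,l_{j-1}$ have been integrated, the integrand therefore has the form

$$U^{-d/2}\exp\big[-(\alpha A_j+\beta B_j+\gamma\|l_j\|^2+x\sigma)/U\big].$$

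Define

$$S=\alpha+\beta+\gamma,\qquad Q=\alpha\beta+\sigma S,\qquad P=Q/U.\tag{3.2}$$

We start from $\gamma=U=1$ and $\alpha=\beta=\sigma=P=0$. We then add the lines in the order $A_1,B_1,R_1,\dots,R_L,A_{L+1},B_{L+1}$, with Schwinger parameters $a_j$, $b_j$ and $1/c_j$. The steps are

$$\begin{aligned}
A_j:&\quad \alpha\to\alpha+a_jU, & P&\to P+a_j(\beta+\sigma),\\
B_j:&\quad \beta\to\beta+b_jU, & P&\to P+b_j(\alpha+\sigma),\\
R_j:&\quad \sigma\to\sigma+c_jP, & U&\to U+c_jS .
\end{aligned}\tag{3.3}$$

In the last line we have rescaled $(\alpha,\beta,\gamma,\sigma,U,P)$ by $c_j$. This keeps $\gamma=1$ and changes $\mathcal U$ and $\mathcal F$ only by a monomial. Each step preserves $UP=Q$.

Finally we add $D_W$ and $D_\ell$, with parameters $a$ and $e$, and do the last Gaussian integral. With $X=(\alpha,\beta,\gamma,\sigma)$, this gives

$$\mathcal U=S+(a+e)U,\qquad \mathcal F=xP+a\,X\!\cdot\!W+e\,X\!\cdot\!M+(a+e)(a+ze)U,\tag{3.4}$$

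where

$$X\!\cdot\!W=\alpha+(1+x)\beta+\gamma+x\sigma,\qquad X\!\cdot\!M=z\alpha+(y+z)\gamma+x\sigma .$$

Now take as integration variables the increments $a_jU$, $b_jU$, $c_jP$, together with $aU$ and $eU$. Here $U$ and $P$ are evaluated at the step concerned. We call the last two variables $a$ and $e$ again. This is a triangular bijection of the positive orthant.

Before a step $R_j$ we have $P=Q/U$, and after it $U=Q/P$. Hence $U$ and $P$ at that step, and $U$ in the next loop, are Laurent monomials in values of $Q$ along the way. We obtain

$$I=\int_0^\infty d\alpha\,d\beta\,d\sigma\,da\,de\;\rho(X)\,a^*e^*(S+a+e)^*F^*,\tag{3.5}$$

$$F=xQ+a\,X\!\cdot\!W+e\,X\!\cdot\!M+(a+e)(a+ze).\tag{3.6}$$

A star denotes an exponent that is affine-linear in $(n_i,d)$ and integral at the expansion point.

The function $\rho$ does not depend on $x,y,z$. After the first three steps it equals $\alpha^*\beta^*\sigma^*$. From then on it is built by operations of two kinds:

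$$\rho\to Q^*\rho,\qquad \rho(X)\to\int_0^{X_i}d\tau\,\tau^*\rho(X-\tau E_i).\tag{3.7}$$

Here $(X_1,X_2,X_3)=(\alpha,\beta,\sigma)$, and $E_1,E_2,E_3$ are the corresponding unit vectors.

The partial integrals used below converge almost everywhere by Fubini's theorem. After the increments with a fixed sum are rescaled to a simplex, they have the form required in Lemma 2. For such integrals, convergence is a set of strict inequalities on the exponents, independent of the positive coefficients. They therefore converge throughout the integration region, and for all nearby exponents.

### 3.2 The massless ladder

Set $\gamma=1$, so that $X\in\mathbb C^3$, and let $Q$ also denote the quadric $Q=0$. Consider the cube with vertices $\alpha,\beta\in\{0,-1\}$, $\sigma\in\{0,1\}$. In coordinates $Y_i$ centred on the cube,

$$Q=Y_1Y_2+Y_1Y_3+Y_2Y_3+\tfrac14 .$$

Thus $Q$ is invariant under permutations of the $Y_i$ and under the inversion $\iota:Y\to-Y$.

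Six vertices of the cube lie on $Q$. They are

$$N_0=(0,0,0),\qquad N_1=(-1,0,0),\qquad N_2=(0,-1,0)$$

and their images under $\iota$. They form a hexagon whose six edge lines lie in $Q$. We call these lines *rulings*.

By a **cell** we mean one of the following:

- these six vertices;
- the twelve edge lines of the cube;
- its six face planes;
- the three planes $H_i=\{\partial Q/\partial X_i=0\}$, namely $\beta+\sigma=0$, $\alpha+\sigma=0$ and $S=0$;
- the whole of $\mathbb C^3$.

For a constructible function $\varphi$, let $\Pi_i\varphi(X)=\int_{X+\mathbb CE_i}\varphi\,d\chi$. Cells have three properties.

**(C1)** If $\Sigma$ is a cell, then so is $\Sigma+\mathbb CE_i$, and $\Pi_i1_\Sigma=1_{\Sigma+\mathbb CE_i}$. This is immediate from the list.

**(C2)** A cell other than $\mathbb C^3$ meets $Q$ in a vertex, in a ruling, or in two rulings that are disjoint or cross at a vertex. Indeed, $Q=\alpha\beta$ on the face $\sigma=0$, and $Q=-\beta(\beta+1)$ on $H_1$. The other planes follow by symmetry. On an edge that is not a ruling, $Q$ is affine-linear and vanishes at exactly one vertex.

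**(C3)** $\Pi_i1_Q=1-1_{H_i}+1_{H_i\cap Q}$. This holds because $Q$ is affine-linear in $X_i$, with slope vanishing on $H_i$.

At any stage of the construction of $\rho$, let $\varphi(X)$ be the Euler characteristic of the set of nonzero complex increments that add up to $X$ and make none of the factors $Q^*$ vanish. Initially $\varphi=1_{N_0}$. The operations (3.7) act on it by

$$\varphi\to(1-1_Q)\varphi,\qquad \varphi\to\Pi_i\varphi-\varphi .$$

By (C1)–(C3), at every stage

$$\varphi=m_Q1_Q+\sum_{\text{cells }\Sigma}m_\Sigma1_\Sigma,\qquad m_Q,\,m_\Sigma\in\mathbb Z.\tag{3.8}$$

In particular, $\varphi$ is constant away from the nine planes and the quadric. By Lemma 2, the Taylor coefficients of $\rho$ are singular only at zeros of

$$\alpha,\quad\beta,\quad\sigma,\quad\alpha+\gamma,\quad\beta+\gamma,\quad\sigma-\gamma,\quad\alpha+\sigma,\quad\beta+\sigma,\quad S,\quad Q.\tag{3.9}$$

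Each of these is affine-linear in each variable. Hence Lemma 1(b) applies to every convolution in (3.7). By induction, all Taylor coefficients of $\rho$ are polylogarithmic over $\mathbb Q(\alpha,\beta,\sigma)$.

Next we apply Lemma 1(a) in $\sigma$, then in $\beta$, then in $\alpha$. The basis functions stay linearly independent while their weights stay distinct. At each stage, their prefactors can therefore be singular only where weights collide or diverge, or at the remaining factors in (3.9). This gives the sets of weights

$$\mathcal W_\sigma=\Big\{0,1,-\alpha,-\beta,-\frac{\alpha\beta}{S}\Big\},\quad
\mathcal W_\beta=\{0,-1,\alpha,-1-\alpha\},\quad
\mathcal W_\alpha=\Big\{0,-1,-\frac12\Big\}.\tag{3.10}$$

For every $L$, each Taylor coefficient of $\rho$ is thus a sum of products of three such GPLs, with rational prefactors and with constants that are polylogarithmic over $\mathbb Q$.

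Equation (3.8) says more than (3.9). Many intersections of the surfaces (3.9) are not cells, and this is what we use next.

### 3.3 Integrations

We restore $\gamma$ by homogeneity and impose $S+a+e=1$ in place of $\gamma=1$. Put $v=a+e$ and $k=\beta+\gamma$, so that

$$\alpha=1-k-v,\qquad \gamma=k-\beta,\qquad S=1-v,\qquad a=v-e .$$

Then (3.5) becomes

$$I=\int_0^1\!dk\int_0^{1-k}\!\!dv\;J(k,v),\qquad
J=\int_0^k\!d\beta\int_0^\infty\!\!d\sigma\int_0^v\!de\;\gamma^*a^*e^*\rho(X/\gamma)\,F^*.\tag{3.11}$$

With $\tilde\sigma=\sigma+(1-k)\beta$, direct substitution gives

$$Q=(1-v)\tilde\sigma-kv\beta,\qquad F=x\tilde\sigma+v-e\,h,\qquad h=1-z-yk+\bar y\beta .\tag{3.12}$$

The values of $F$ at $e=0$ and $e=v$ are

$$F_0=x\tilde\sigma+v\,m_0,\qquad F_1=x\tilde\sigma+v\,m_1,\qquad m_0=1,\quad m_1=1-h .$$

**Step 1: the three inner integrations.** In $e$, the singular points are $0$, $v$ and $F_0/h$. After integrating over $e$, the singularities that involve $\beta$ or $\sigma$ are among (3.9), $\gamma$, $h$, $F_0$ and $F_1$.

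At fixed $k$ and $v$, all of these are straight lines in the $(\beta,\sigma)$ plane. The singular points in $\sigma$ are therefore affine-linear in $\beta$, and they collide at values of $\beta$ that are rational in the remaining variables. Three applications of Lemma 1 show that the Taylor coefficients of $J$ are polylogarithmic over $\mathbb Q(x,y,z,k,v)$.

**Step 2: the singularities of $J$ in $v$.** We apply Lemma 2 to $J$, viewed as an integral over all increments at fixed $k$ and $v$. Take $x,y,z,k$ generic and $v\ne0,1,1-k$. The relevant Euler characteristic is

$$\chi_J=\int_{\gamma\ne0}\varphi(X/\gamma)\,\Psi(\beta,\sigma)\,d\chi,\qquad \Psi=\chi\{e\ne0,v:\ F\ne0\}.$$

The function $\Psi$ depends only on which of $h,F_0,F_1$ vanish. We therefore have four auxiliary lines in the $(\beta,\sigma)$ plane. Two of them, $\gamma=0$ and $h=0$, have constant $\beta$ and do not depend on $v$. The other two, $F_0=0$ and $F_1=0$, meet on $h=0$.

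The faces $\alpha=0$ and $\beta+\gamma=0$ and the plane $S=0$ miss the $(\beta,\sigma)$ plane, and so do all six vertices. The remaining terms of (3.8) cut out:

- the whole plane;
- the two lines $\beta=0$ and $\beta=1-v$;
- the five lines $\sigma=0$, $\sigma=-\beta$, $\sigma=k-\beta$, $\sigma=-\alpha$ and $Q=0$;
- four points coming from edges of the cube, $(\beta,\sigma)=(0,0)$, $(0,k)$, $(1-v,-\alpha)$ and $(1-v,0)$.

The contribution of the whole plane does not depend on $v$. That of a line or a point can change only when its incidence with the auxiliary lines changes. There are five ways in which this can happen.

1. The line $\beta=1-v$ coincides with $\gamma=0$ or $h=0$. This condition is linear in $v$.

2. A line $F_i=0$ meets one of the five lines at a value of $\beta$ that is independent of $v$. This covers the intersections with $\gamma=0$ and $h=0$, and the points $(0,0)$ and $(0,k)$. On the first four lines $\sigma$ is affine-linear in $v$, and so is $F_i$. On $Q=0$ we have $(1-v)F_i=v\,[xk\beta+(1-v)m_i]$, which is $v$ times a linear factor.

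3. A line $F_i=0$ becomes parallel to one of the five lines. The slopes $d\tilde\sigma/d\beta$ are $0$ and $v\bar y/x$ for $F_0$ and $F_1$. They are $1-k$ or $-k$ for the first four lines, and $kv/(1-v)$ for $Q$. Up to a factor $v$, each condition is at most linear in $v$.

4. A line $F_i=0$ passes through $(1-v,-\alpha)$. There $\tilde\sigma=kv$, so $F_i=v(xk+m_i)$, with $m_i$ affine-linear in $v$.

5. A line $F_i=0$ passes through $(1-v,0)$. There $F_0=x(1-k)(1-v)+v$ is linear in $v$, while $F_1$ equals

$$T(v)=\bar y\,v^2-\big[x+(x+y)(1-k)\big]v+x(1-k).\tag{3.13}$$

Thus the singular points of $J$ in $v$ are rational functions of $x,y,z,k$, except for the two roots of the single quadratic $T$.

The full line arrangement also degenerates on other quadratics. This happens, for example, when $F_1=0$ passes through the intersection of $\beta+\sigma=0$ with $\alpha+\gamma=0$. That intersection is not a cell, so it produces no singularity.

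**Step 3: the last two integrations.** The polynomial $T$ is linear in $k$. If $\xi$ is one of its roots, then

$$1-k=\frac{\xi\,(x-\bar y\,\xi)}{x-(x+y)\xi},\tag{3.14}$$

and the other root is $x(1-k)/(\bar y\,\xi)$. All singular points in $v$, and both endpoints, therefore lie in $\mathbb Q(x,y,z,\xi)$. By Lemma 1, the integral over $v$ is polylogarithmic over this field.

This integral is analytic for $0<k<1$. We may deform the $k$ contour slightly to avoid the branch points of $\xi(k)$, and then use $\xi$ as the last integration variable. The singular points and endpoints in $\xi$ are algebraic in $x,y,z$. A final application of Lemma 1 shows that the coefficient is polylogarithmic over a finite extension of $\mathbb Q(x,y,z)$.

In each of the five integrations, the singular points and endpoints were bounded independently of $L$ and of the order of the expansion. The same holds for the input weights (3.10). The last sentence of Lemma 1 therefore gives a single finite set $\mathcal W$. This proves Theorem 1. ∎

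### 3.4 Singularities

Let $\Omega$ be the complement of the zeros of (3.1). We show that

$$\chi\{\text{nonzero Schwinger parameters}:\ \mathcal U\mathcal F\ne0\}\tag{3.15}$$

is constant on $\Omega$. Theorem 2 then follows from Lemma 2.

We return to the polynomial recursion (3.3), with $\gamma=1$. It acts on states $(X,U,P)$ with $UP=Q(X)$. Stop it at some stage, and let $\Theta(X,U,P)$ be the Euler characteristic of the set of *remaining* parameters for which $\mathcal U\mathcal F\neq0$.

The scaling $(U,P)\to(\tau U,P/\tau)$ is compensated by dividing $a_j,b_j,a,e$ by $\tau$ and multiplying $c_j$ by $\tau$. It therefore leaves $\Theta$ invariant. If $U=P=0$, it gives a free $\mathbb C^*$ action on the set in question, so $\Theta=0$. Hence $\Theta$ is determined by two functions on $\mathbb C^3$,

$$\Theta_U(X)=\Theta(X,1,Q(X)),\qquad \Theta_P(X)=\Theta(X,Q(X),1),$$

which agree away from the quadric. Define

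$$\langle\Sigma\rangle_U=\int_\Sigma\Theta_U\,d\chi,\qquad
\langle\Sigma\rangle_P=\int_\Sigma\Theta_P\,d\chi,\qquad
Z=\langle Q\rangle_U-\langle Q\rangle_P .$$

**Claim.** *At every stage, $Z$ and the numbers $\langle\Sigma\rangle_U$ and $\langle\Sigma\rangle_P$, for all cells $\Sigma$, are constant on $\Omega$.*

Since the two functions agree off $Q$,

$$\langle\Sigma\rangle_U-\langle\Sigma\rangle_P=\langle\Sigma\cap Q\rangle_U-\langle\Sigma\cap Q\rangle_P .$$

By (C2), it is therefore enough to treat $Z$, all $\langle\Sigma\rangle_U$, and $\langle\Sigma\rangle_P$ for vertices and rulings. The same is true with $U$ and $P$ interchanged.

We use backward induction. The stage at which only $a$ and $e$ remain is treated in Appendix B. Suppose the claim holds at some stage, and let a prime denote the preceding stage.

Assume first that the extra line is $A_j$ ($i=1$) or $B_j$ ($i=2$). For $U=1$, the step translates $X$ along $E_i$. For $U=0$ and $P=1$, it fixes $X\in Q$ and moves $P$. If $X\notin H_i$, then $P$ runs over $\mathbb C\setminus\{1\}$. The value $P=0$ contributes nothing, and the other values form a set of Euler characteristic $-1$. If $X\in H_i$, the parameter drops out and gives a factor $\chi(\mathbb C^*)=0$. Thus

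$$\Theta'_U=\Pi_i\Theta_U-\Theta_U\ \text{ on }\mathbb C^3,\qquad
\Theta'_P=-(1-1_{H_i})\,\Theta_P\ \text{ on }Q .$$

Fubini's theorem, (C1) and (C3) give

$$\begin{aligned}
\langle\Sigma\rangle'_U&=\langle\Sigma+\mathbb CE_i\rangle_U-\langle\Sigma\rangle_U,\\
\langle\Sigma\rangle'_P&=\langle\Sigma\cap H_i\rangle_P-\langle\Sigma\rangle_P\qquad(\Sigma\subset Q),\\
Z'&=-Z+\langle\mathbb C^3\rangle_U-\langle H_i\rangle_U+\langle H_i\cap Q\rangle_U-\langle H_i\cap Q\rangle_P .
\end{aligned}\tag{3.16}$$

The set $H_i\cap Q$ consists of two disjoint rulings. In the second line, $\Sigma\cap H_i$ is therefore empty, a vertex or a ruling. All right-hand sides are constant on $\Omega$.

If the extra line is $R_j$, the same argument applies with $i=3$ and with $U$ and $P$ interchanged. This proves the claim.

At the initial stage, $\langle N_0\rangle_U$ is the Euler characteristic (3.15). This proves Theorem 2. ∎

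### 3.5 Solution and checks

Equations (3.7) and (3.11), with the substitution (3.14), reduce every coefficient to a sequence of one-dimensional GPL integrations. The loop order enters only through $\rho$, which is independent of the kinematics. No boundary constants have to be supplied.

The theorems also cover the whole two-loop set of Ref. [5], including its two top sectors that are not ladders.

**Corollary.** *Theorems 1 and 2 apply to the $\epsilon$-expansions of the 46 two-loop MIs of Ref. [5], up to their normalization factors, with exact dependence on $z$.*

*Proof.* We use the propagator labels of Ref. [5] and remove numerators as in Section 2. The double box $[0,1,1,1,1,1,1,1,0]$ belongs to (2.1) with $L=1$. In the other two top sectors, $n_5=0$ or $n_6=0$. Integration by parts in the gluon momentum gives the triangle rule [18]

$$d-2n_4-n_5-n_6-n_7=(n_5\mathbf 5^++n_6\mathbf 6^+)\mathbf 4^-+n_7\mathbf 7^+(\mathbf 4^--\mathbf 1^-).$$

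Repeated use leads to $n_1=0$ or $n_4=0$. The case $n_1=0$ is a ladder.

If $n_4=0$, the inner loop is a massless bubble. What remains is a one-loop integral with an $\epsilon$-dependent power of $A_2$ or $B_2$. Up to $\Gamma$-functions, this is the $L=1$ integral with $A_1$ and $B_1$ contracted and with suitable $\epsilon$-dependent indices on $R_0$ and $R_1$. ∎

Our derivation does not use the differential equations of Ref. [5], so their letters $\eta_1,\dots,\eta_{15}$ provide independent analytic checks.

- The eleven rational letters $\eta_1,\dots,\eta_{11}$ and $\eta_{12}^2=\lambda$ are twelve of the polynomials (3.1). The other three, $1+x+y$, $x+y-xz$ and $\lambda^*$, are crossing images of two-loop letters. The amplitude needs both orderings of $p_1$ and $p_2$, so the ladders of higher loop order add no singular hypersurface to those of the two-loop alphabets.
- The root $\sqrt\lambda$ arises in Appendix B from one edge of the cube. The off-diagonal Gram entry for that edge is the rational part of $\eta_{13}$, divided by $x$.
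- The root also arises in the integration. At the point $(1-v,0)$ of Step 2, the conditions $F_0=h=0$ give, with $\kappa=1-k$,
$$xy\,\kappa^2-[x(y+z)-x+y]\,\kappa-(1+x)=0 .$$
The discriminant is $\lambda$, and one root is $\kappa=\eta_{14}/(2xy)$.

## 4 Summary

We have shown that the ladder boxes of order $\alpha\alpha_s^L$ for charged-current DY production are GPLs at every loop order and every order in $\epsilon$, with the exact $W$-boson and lepton masses. One finite set of weights suffices for all $L$, and the singularities lie on the fifteen hypersurfaces (3.1).

These results describe the function class and give an integration procedure. We have not tabulated expanded expressions or evaluated them numerically. The set $\mathcal W$ produced by the proof is not minimal, and an individual integral need not have all the singularities (3.1). Non-ladder graphs beyond two loops and boxes with a massive $Z$ boson in place of the photon are not covered.

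## A Auxiliary lemmas

*Proof of Lemma 1.* The $\tau$-derivative of a GPL with entries in $K(\tau)$ is a sum of GPLs of lower weight, multiplied by logarithmic derivatives of rational functions. Hence $f$ has moderate growth, and its branches span a finite-dimensional unipotent representation of the fundamental group of $\mathbb C\setminus\mathcal P$.

Every such representation is the monodromy of a Fuchsian system with poles in $\mathcal P$ whose solutions are linear combinations of the $G(\vec w;\tau)$ with $w_i\in\mathcal P$ [19]. Multiply the vector of branches of $f$ by the inverse of the fundamental matrix. The result is single-valued and of moderate growth, hence rational with poles in $\mathcal P$. This gives the form in (a), with some constants $c$ independent of $\tau$.

We now use three standard properties of GPLs [9, 11].

1. The $G(\vec w;\tau)$ are linearly independent over rational functions of $\tau$.
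2. Their span over rational functions with poles in $\mathcal P$ is closed under taking primitives.
3. A GPL with entries in $K(\tau)$ has an expansion in $\tau^j\log^m\tau$ at $\tau=0$ whose coefficients are polylogarithmic over $K$. The entries of these coefficients lie in a finite set determined by the leading terms of the original entries and of their differences.

Take $r$ from a partial-fraction basis. The expansions of $r(\tau)G(\vec w;\tau)$ at $\tau=0$ have coefficients in $K$. By property 1, the constants $c$ are $K$-linear combinations of finitely many expansion coefficients of $f$. Property 3 then completes (a) and gives the last sentence of the lemma.

For (b), take a primitive by property 2 and evaluate its limits at the endpoints by property 3. If $f$ is regular at a point of $\mathcal P$ on the contour, the contour is deformed around that point. ∎

*Proof of Lemma 2.* We use the following theorem of Matsubara-Heo [20, Theorem 1.1]; see also Ref. [21]. Consider a flat family of very affine local complete intersections over a smooth base. For generic exponents, the singular locus of its twisted Gauss-Manin system is the closure of the set where the absolute Euler characteristic of the fibre is below its generic value.

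Our family is open in $\Omega\times(\mathbb C^*)^N$, hence smooth over $\Omega$. Its fibres are embedded as closed subvarieties of a torus by $(\tau_i,f_j)$. The theorem therefore applies, and the system has no singular point in $\Omega$.

The integral is a solution of this system, because its meromorphic continuation in the exponents satisfies all integration-by-parts identities [16, 22]. For almost all exponents near the given value, it therefore continues along every path in $\Omega$.

Near its starting point, the integral is jointly holomorphic in $b$ and the exponents. By Hartogs' lemma, an extension to a larger disc in $b$ for almost all exponents is a jointly holomorphic extension for all of them. Applying this along the path proves the statement for each Taylor coefficient. ∎

## B Euler characteristics of the last loop

Here only $a$ and $e$ remain, and $(x,y,z)\in\Omega$. The substitution

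$$X\to\iota X,\qquad (a,e)\to(-a,-e),\qquad y\to-\bar y$$

leaves $\mathcal F$ invariant and changes the sign of $\mathcal U$. It also preserves $\Omega$. It is therefore enough to consider cells up to $\iota$.

### B.1 The numbers $\langle\Sigma\rangle_U$

We have $F(X+cE_3)=F(X)+cx(S+a+e)$. The set of $c\in\mathbb C^*$ where this is nonzero has Euler characteristic $-1$ if $(S+a+e)F\ne0$, and $0$ otherwise. Consequently

$$\langle\Sigma\rangle_U=\chi_\Sigma-\chi_{\Sigma+\mathbb CE_3},\qquad
\chi_\Sigma=\chi\{X\in\Sigma,\ ae\neq0,\ F\ne0\}.$$

Let $V_4$ be the space of $(\alpha,\beta,\gamma,\sigma)$, with quadratic form $xQ$, and let $V_3=\{\gamma=0\}$. Put $W=E_1+E_3/x\in V_3$, and adjoin an independent vector $M$. Then

$$F=\tfrac12(X+aW+eM)^2,\qquad W^2=2,\qquad M^2=2z,\qquad W\!\cdot\!M=1+z,$$

with the products $X\!\cdot\!W$ and $X\!\cdot\!M$ given below (3.4).

By inclusion-exclusion over $\gamma=0$, $a=0$ and $e=0$, the number $\chi_\Sigma$ is a signed sum of Euler characteristics of complements of projective quadrics. Each of these depends only on a dimension and a rank. Let $\Sigma'$ be either the cone over a cell or its intersection with $V_3$. We must show that the rank of the form is constant on $\Omega$, both on $\Sigma'$ and after adjoining $W$, $M$ or both. On $\Sigma'$ itself this holds because $x\ne0$. The other ranks are treated case by case.

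**(i) $\Sigma'=0$.** The Gram determinants are $2$, $2z$ and $-(1-z)^2$.

**(ii) $\Sigma'$ is spanned by a null vector $N$.** Put $p=N\!\cdot\!W$ and $q=N\!\cdot\!M$. The Gram determinants are $-p^2$, $-q^2$ and $2(p-q)(q-zp)$. Together with (i), they determine the ranks.

| $N$ | $p$ | $q$ | $p-q$ | $q-zp$ |
|---|---|---|---|---|
| $E_1$ | $1$ | $z$ | $1-z$ | $0$ |
| $E_2$ | $1+x$ | $0$ | $1+x$ | $-z(1+x)$ |
| $E_3$ | $x$ | $x$ | $0$ | $x(1-z)$ |
| $N_0$ | $1$ | $y+z$ | $1-y-z$ | $y$ |
| $N_1$ | $0$ | $y$ | $-y$ | $y$ |
| $N_2$ | $-x$ | $y+z$ | $-\bar y$ | $y+z+xz$ |

Each entry vanishes either identically or nowhere on $\Omega$.

**(iii) $\Sigma'$ is the cone over a ruling.** It is spanned by $(N_0,E_1)$, $(N_0,E_2)$ or $(N_1,E_3)$, and the form vanishes on it. The $2\times2$ matrices of products with $W$ and $M$ have determinants $-y$, $-(1+x)(y+z)$ and $-xy$. The ranks are therefore always $2$, $2$ and $4$.

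**(iv) $\Sigma'$ is spanned by null vectors $N,N'$ with $N\!\cdot\!N'=\pm x$.** This covers the other edges and the faces at infinity. The ranks are determined by the Gram matrix of the components $W_\perp,M_\perp$ orthogonal to $\Sigma'$.

| $N,N'$ | $W_\perp^2$ | $M_\perp^2$ | $W_\perp\!\cdot\!M_\perp$ | determinant |
|---|---|---|---|---|
| $E_1,E_2$ | $-2/x$ | $2z$ | $1-z/x$ | $-(x+z)^2/x^2$ |
| $E_1,E_3$ | $0$ | $0$ | $0$ | $0$ |
| $E_2,E_3$ | $-2x$ | $2z$ | $z-x$ | $-(x+z)^2$ |
| $N_0,E_3$ | $0$ | $-2y$ | $-y$ | $-y^2$ |
| $N_1,E_2$ | $2$ | $2z$ | $[x(y+z)+x+y]/x$ | $-\lambda/x^2$ |
| $N_2,E_1$ | $0$ | $2z\bar y/x$ | $\bar y/x$ | $-\bar y^2/x^2$ |

All the ranks are constant on $\Omega$.

**(v) $\Sigma'=V_3$ or $V_4$.** These spaces are nondegenerate and contain $W$. We find $M_\perp^2=(x+z)^2/(2x)$ and $M_\perp^2=-2y\bar y/x$, respectively. Both are nonzero.

**(vi) $\Sigma'=N^\perp\cap V$, with $V=V_3$ or $V_4$ and $N$ from (ii).** This covers the faces, the planes $H_i$, and the lines at infinity of the $H_i$.

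Adjoining $W$ gives $V$ if $p\neq0$, and changes nothing if $p=0$. It remains to adjoin $M$ alone. If $q\neq0$, the result is nondegenerate. If $q=0$, it is the orthogonal complement of $N$ in $V\oplus\mathbb CM$. That space is nondegenerate by (v), so the rank is again constant.

### B.2 The numbers $\langle\Sigma\rangle_P$ for vertices and rulings

For $X\in Q$,

$$\Theta_P(X)=\chi\{ae\ne0:\ S\,(x+a\,X\!\cdot\!W+e\,X\!\cdot\!M)\neq0\}.$$

This equals $1$ if $S\,(X\!\cdot\!W)(X\!\cdot\!M)\ne0$, and $0$ otherwise. At the vertices it is constant by the table in (ii).

On the rulings $N_0+\tau E_1$ and $N_0+\tau E_2$, the three factors are

$$(1+\tau,\ 1+\tau,\ y+z+z\tau)\qquad\text{and}\qquad(1+\tau,\ 1+(1+x)\tau,\ y+z).$$

In each case their product has exactly two distinct zeros on $\Omega$. On $N_1+\tau E_3$ we have $S=0$.

### B.3 The number $Z$

Fix $X\in Q$ and decompose the $(a,e)$ torus into lines through the origin. For $a+e\neq0$, write $(a,e)=\tau(1-\theta,\theta)$ with $\theta\ne0,1$, and put

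$$p=(1-\theta)\,X\!\cdot\!W+\theta\,X\!\cdot\!M,\qquad \mu=1-\theta+\theta z .$$

This line contributes $\chi\{\tau\ne0:(S+\tau)(p+\tau\mu)\ne0\}$ to $\Theta_U$, and $-1_{Sp\neq0}$ to $\Theta_P$. The difference is

$$\chi\{\tau\in\mathbb C:\ (S+\tau)(p+\tau\mu)\ne0\}.$$

It equals $0$ if $\mu=0$, and $-1+1_{p=S\mu}$ otherwise. The line $a+e=0$ contributes $1_{S\,(X\cdot W-X\cdot M)\ne0}$ to the difference. We integrate these three terms over $Q$.

- The values of $\theta$ with $\mu\ne0$ form $\mathbb C$ minus three points, and $\chi(Q)=2$. The term $-1$ therefore gives $4$.
- The plane $p=S\mu$ is $x(\beta+\sigma)=\theta[(x+z)\beta-y]$. On it, the equation $Q=\alpha(\beta+\sigma)+\sigma(\beta+1)=0$ determines $\alpha$ unless $\beta=y/(x+z)$. At that value $Q=-y\bar y/(x+z)^2\neq0$. The section is thus a punctured line, and it contributes $0$.
- The set $Q\setminus\{S=0\}$ is the $(\alpha,\beta)$ plane with the line $S=0$ removed, which has Euler characteristic $0$. The equation $X\!\cdot\!W=X\!\cdot\!M$ reads $(1-z)\alpha+(1+x)\beta+1-y-z=0$. This line crosses $S=0$ exactly once, because $x+z\ne0$. The last term therefore also contributes $0$.

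Hence $Z=4$ throughout $\Omega$, which completes the base of the induction in Section 3.4.

## References

[1] C. Duhr, F. Dulat and B. Mistlberger, JHEP 11 (2020) 143, arXiv:2007.13313.

[2] R. Bonciani, S. Di Vita, P. Mastrolia and U. Schubert, JHEP 09 (2016) 091, arXiv:1604.08581.

[3] M. Heller, A. von Manteuffel and R. M. Schabinger, Phys. Rev. D 102 (2020) 016025, arXiv:1907.00491.

[4] S. M. Hasan and U. Schubert, JHEP 11 (2020) 107, arXiv:2004.14908.

[5] M.-M. Long, R.-Y. Zhang, W.-G. Ma, Y. Jiang, L. Han, Z. Li and S.-S. Wang, *Master integrals for mixed QCD-QED corrections to charged-current Drell-Yan production of a massive charged lepton*, arXiv:2111.14130.

[6] T. Armadillo, R. Bonciani, S. Devoto, N. Rana and A. Vicini, JHEP 07 (2024) 265, arXiv:2405.00612.

[7] T. Pati and N. Rana, *Three loop master integrals for $\mathcal O(\alpha\alpha_s^2)$ corrections to quark form factor*, arXiv:2506.15363.

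[8] M. Bonetti and W. J. Torres Bobadilla, *Three-loop planar Feynman integrals for $ee\to\mu\mu$ and $e\mu\to e\mu$ with one massive internal line*, arXiv:2612.10492.

[9] E. Panzer, *Feynman integrals and hyperlogarithms*, arXiv:1506.07243.

[10] S. Caron-Huot, M. Correia and M. Giroux, *Recursive Landau analysis*, arXiv:2406.05241.

[11] F. Brown, *The massless higher-loop two-point function*, arXiv:0804.1660; *On the periods of some Feynman integrals*, arXiv:0910.0114.

[12] F. Brown and O. Schnetz, *A K3 in $\phi^4$*, arXiv:1006.4064.

[13] T. Bitoun, C. Bogner, R. P. Klausen and E. Panzer, *Feynman integral relations from parametric annihilators*, arXiv:1712.09215.

[14] C. Fevola, S. Mizera and S. Telen, *Principal Landau determinants*, arXiv:2311.16219.

[15] O. V. Tarasov, Phys. Rev. D 54 (1996) 6479, arXiv:hep-th/9606018.

[16] C. Berkesch, J. Forsgård and M. Passare, *Euler-Mellin integrals and A-hypergeometric functions*, arXiv:1103.6273; K. Schultka, *Toric geometry and regularization of Feynman integrals*, arXiv:1806.01086.

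[17] O. Viro, *Some integral calculus based on Euler characteristic*, Lecture Notes in Math. 1346 (1988) 127.

[18] K. G. Chetyrkin and F. V. Tkachov, Nucl. Phys. B 192 (1981) 159.

[19] K. Aomoto, *Fonctions hyperlogarithmiques et groupes de monodromie unipotents*, J. Fac. Sci. Univ. Tokyo 25 (1978) 149.

[20] S.-J. Matsubara-Heo, *Hypergeometric discriminants*, arXiv:2505.13163.

[21] C. Fevola and S.-J. Matsubara-Heo, *Euler discriminant of complements of hyperplanes*, arXiv:2411.19696.

[22] S.-J. Matsubara-Heo, S. Mizera and S. Telen, *Four lectures on Euler integrals*, arXiv:2306.13578.
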